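\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\m}{{\mathfrak m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\begin{document}

\title{Frobenius and the dimension of planar spline spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent For a planar triangulation $\Delta$, Schumaker's lower bound is known to equal the
dimension of the space of $C^r$ splines of degree $d$ when $d\ge 3r+1$. We show that for
every $\Delta$, equality holds when $d\ge(\frac{20}{7}+o(1))r$. The proof reduces the spline
complex modulo a prime comparable to $r$, and uses Frobenius to express its homology in terms
of $C^1$ cubics. A Wronskian and a discharging argument then show that the cubic classes do
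not contribute.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{schu}, Schumaker gives a lower bound $L(\Delta,r,d)$ for the dimension of the space
$C^r_d(\Delta)$ of $C^r$ piecewise polynomials of degree at most $d$ on a triangulated disk
$\Delta\subseteq\R^2$. Alfeld and Schumaker \cite{as1} prove that the bound is the dimension
for $d\ge 4r+1$, and Hong \cite{hong} extends this to $d\ge 3r+2$. Degree $3r+1$ is treated for
nondegenerate triangulations in \cite{as2}, and in general by Wu and Deng \cite{wd2}.
Let $d(\Delta,r)$ be the least degree from which equality always holds, and put
\[
c(\Delta)=\limsup_{r\to\infty}\frac{d(\Delta,r)}{r}.
\]
The results above give $c(\Delta)\le 3$. The Schenck--Stiller conjecture \cite{ssti} predicted
that $d(\Delta,r)\le 2r+1$. Yuan and Stillman \cite{ys} found a counterexample, and in
\cite{ssy}, Schenck, Stillman and Yuan exhibit a triangulation with $c(\Delta)\ge 11/5$. This
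leaves the problem of whether the constant $3$ is best possible.

We show that it is not, with no hypothesis on the position of the vertices. By work of
Billera \cite{b} and Schenck--Stillman \cite{ss}, the difference between the dimension and the
bound is the Hilbert function of a homology module of a cellular chain complex. In
characteristic $p$, the complex for smoothness $2p-1$ is the Frobenius pullback of the complex
for smoothness $1$. Deducing vanishing in characteristic zero from the regularity of a sheaf and
its Frobenius pullback is an idea of Arapura \cite{ara}. There are two obstacles to using it here.
First, the syzygies at a vertex jump modulo $p$. Second, the homology for $C^1$ cubics
need not vanish, as Wu--Deng \cite{wd1} and Potu \cite{potu} recently discovered.
We overcome the first with a vanishing result for quartics. For the second, we take $r+1$
smaller than $2p$; a surviving class then yields polynomials which are divisible by too many
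powers of edge forms.

\subsection{Main results} \mbox{ }
\vskip .04in
\noindent{\bf Theorem 1} For every $\Delta$ there exists $r_0$ such that
\[
\dim C^r_d(\Delta)=L(\Delta,r,d)\quad\mbox{if } r\ge r_0 \mbox{ and } d\ge \tfrac{20}{7}r+6r^{0.525}.
\]
In particular, $c(\Delta)\le 20/7$.
\vskip .04in
\noindent{\bf Theorem 2} If no three vertices of $\Delta$ are collinear, then $20/7$ may be
replaced by $30/11$.
\vskip .04in
\noindent We do not determine the optimal constant, and $r_0$ depends on $\Delta$. The
dependence comes from the finitely many primes which are not good for $\Delta$ in the sense of
Definition~\ref{good}. Both theorems follow from an explicit statement.
\vskip .04in
\noindent{\bf Theorem 3} Let $p$ be a good prime. Put $\kappa=6$ if no three vertices are
collinear, and $\kappa=4$ otherwise. Then $\dim C^r_d(\Delta)=L(\Delta,r,d)$ whenever
\[
p\le r+1\le \Big(2-\frac1\kappa\Big)p-2\quad\mbox{and}\quad d\ge 5p-2.
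\]

\begin{exm}
Let $\Delta$ be any triangulation with vertices in $\{0,\ldots,10\}^2$. Three vertices span a
triangle of area at most $50$, so $p=101$ is good. For $r=173$, Theorem~3 gives the dimension
in all degrees $d\ge 503$, whereas $3r+1=520$.
\end{exm}

\section{The spline complex modulo $p$}\label{sec:two}
Let $\Delta$ be a finite triangulation of a closed polygonal disk. We regard a vertex as a vector
$v=(1,v_1,v_2)$, and write $S$ for the polynomial ring in $x=(x_0,x_1,x_2)$ over the
coefficient ring in use. The ideal of $v$ is $\m_v=\langle x_1-v_1x_0,\,x_2-v_2x_0\rangle$. For
an edge $e=uv$ put $\ell_{uv}=\det(u,v,x)$, and let $\ell_e$ be one of $\pm\ell_{uv}$. For a
triangle $T=uvw$, let $\lambda^T_u,\lambda^T_v,\lambda^T_w$ be the basis of $S_1$ dual to
$u,v,w$.

An interior edge is {\em flat} at its endpoint $v$ if the two edges next to it at $v$ are
collinear. No edge is flat at both ends. An interior vertex is {\em singular} if its edges lie on
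two lines. All four edges are then flat there, so singular vertices are never adjacent.
The two triangles on a flat edge fill an angle $\pi$. Hence at a nonsingular vertex at most
two edges are flat, and two such edges are either consecutive, or opposite at an interior vertex
of valence four.

\begin{defn}
For $n\ge1$ and $j\ge0$, let $M(n,j)$ be the graded $S$--module with a generator $[e]$ of
degree $n$ for each edge, and the following relations:
\begin{enumerate}
\item $[e]=0$ if $e$ has an endpoint on the boundary.
\item $\sum_{e\ni v}a_e[e]=0$ if $v$ is an interior vertex, all $a_e\in\m_v^j$, and
$\sum_{e\ni v}a_e\ell_e^n=0$.
\end{enumerate}
\end{defn}

Put $J_v=\langle \ell_e^n\mid v\in e\rangle$. Then $M(n,0)$ is the cokernel of the cellular
differential $\bigoplus_e\langle\ell_e^n\rangle\to\bigoplus_vJ_v$, where the sums run over
interior faces. Over $\R$, with $n=r+1$ and $d\ge r$, Schenck and Stillman \cite{ss} show that
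\begin{equation}\label{dim}
\dim C^r_d(\Delta)=L(\Delta,r,d)+\dim M(r+1,0)_d.
\end{equation}
Here, if $f_1^0$ is the number of interior edges,
\[
L(\Delta,r,d)=\binom{d+2}{2}+f_1^0\binom{d-r+1}{2}-\sum_{v\ {\rm interior}}\dim (J_v)_d .
\]

\begin{defn}\label{good}
Let $R\subseteq\R$ be the ring generated by the coordinates of the vertices and the inverses of
all nonzero determinants $\det(u,v,w)$ of three vertices. A prime $p\ge5$ is {\em good} if it is
not a unit in $R$.
\end{defn}

Since $R$ is a finitely generated $\Z$--algebra of characteristic zero, all but finitely many
primes are good. Fix a good prime $p$, let $\mathcal O$ be the localization of $R$ at a maximal
ideal containing $p$, and let $k$ be the residue field, which is finite. Vertices are collinear
over $k$ iff they are collinear over $\R$. Statements about angles and sides of lines always
refer to the real triangulation.

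The next lemma is a case of Han's theorem \cite{han}. We include a Wronskian proof, in the
manner of \cite{mon}.

\begin{lem}\label{three}
If $p\le n\le 2p$, then $\langle X^n,Y^n,(X+Y)^n\rangle\subseteq k[X,Y]$ contains all forms of
degree $n+p-1$.
\end{lem}
\begin{proof}
Extend scalars to $\overline k$, and put $t=n-p$. The syzygy module is free, with generators in
degrees $\alpha\le\beta$ where $\alpha+\beta=3n$, and the quotient ring vanishes in degree
$\beta-1$. So it suffices to show that $\alpha\ge n+t$.

Suppose $aX^n+bY^n+c(X+Y)^n=0$ is a nontrivial syzygy with coefficients of degree $t-1$.
As $t-1<n$, none of $a,b,c$ is zero. Dehomogenize so that the zeros of $X$, $Y$, $X+Y$ are
finite, and let $f,g$ be the first two terms. Then $f'g-fg'$ vanishes to order at least $n-1$
at three points, and has degree at most $2(n+t-1)-2<3(n-1)$. Hence it is zero, and $f/g=h^p$
for a rational function $h$. At the three points, $f/g$ takes the values $0,\infty,-1$ with
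multiplicity at least $n-t+1>p$. So $h$ has three ramification points, and $\deg h\ge3$. This
contradicts $\deg(f/g)\le n+t-1<3p$.
\end{proof}

\begin{prop}\label{lift}
Let $p\le n\le 2p$ and $d\ge n$. If $M(n,p-1)_d=0$ over $k$, then $M(n,0)$ vanishes over $\R$
in all degrees $\ge d$.
\end{prop}
\begin{proof}
Fix an interior vertex $v$, and let $P$ be the polynomial ring over $\mathcal O$ in the two
generators of $\m_v$, so that $S=P[x_0]$. The relations of $M(n,p-1)$ at $v$ are generated by the
kernels of the maps
\[
\bigoplus_{e\ni v}P_j\longrightarrow P_{j+n},\qquad (a_e)\mapsto\sum a_e\ell_e^n,\qquad j\ge p-1.
\]
If $v$ is nonsingular, these maps are onto by Lemma~\ref{three} and Nakayama's lemma. If $v$ is
singular, their images are spanned by monomials in suitable coordinates. In both cases the
cokernels are free, so the kernels commute with passage to $k$. Thus $M(n,p-1)$ over $k$ is the
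reduction of $M(n,p-1)$ over $\mathcal O$, and the latter vanishes in degree $d$ by Nakayama's
lemma. After tensoring with $\R$ it maps onto $M(n,0)$, which is generated in degree $n$.
\end{proof}

\section{Cubics and quartics}\label{sec:three}
From now on all modules are over $k$. In this section $n=2$, so $J_v=\m_v^2$ at a nonsingular
interior vertex, and $\m_vJ_v=\m_v^3$ at every interior vertex. We need a count which is
standard in the theory of pseudo-triangulations \cite{rss}.

\begin{lem}\label{angles}
Let $\Gamma$ be a nonempty plane straight-line graph without isolated vertices, and let
$\rho(v)$ be the number of angles of $\Gamma$ at $v$ of size at least $\pi$. Then the average
of $\deg_\Gamma(v)+2\rho(v)$ over the vertices is less than $6$.
\end{lem}
\begin{proof}
We may assume that $\Gamma$ is connected, with $N$ vertices and $E$ edges. There are $2E$ angles,
and each of the $E-N+1$ bounded faces has at least three which are smaller than $\pi$. Hence
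$2E\ge3(E-N+1)+\sum\rho(v)$, that is, $E+\sum\rho(v)\le 3N-3$.
\end{proof}

Alfeld, Piper and Schumaker \cite{aps} prove that $M(2,0)_4=0$ over $\R$. The next proposition
shows that the syzygies with constant coefficients are not needed for this.

\begin{prop}\label{quartic}
$M(2,1)_4=0$.
\end{prop}
\begin{proof}
Let $\psi$ be a functional on $M(2,1)_4$. For interior $v$, the rule
$F_v(a\ell_e^2)=\psi(a[e])$, for $a\in(\m_v)_2$ and $e\ni v$, defines a functional on
$(\m_v^3)_4$. For $v$ on the boundary put $F_v=0$. Since $(\m_u+\m_v)_2=S_2$ for each edge $uv$,
it suffices to show that all $F_v$ vanish.

In a triangle $T=uvw$, the space $(\m_u^3)_4$ is spanned by the monomials in
$\lambda_u,\lambda_v,\lambda_w$ of degree at most one in $\lambda_u$. It follows that
$(\m_u^3\cap\m_v^3)_4=\ell_{uv}^2(\m_u\cap\m_v)_2$, so $F_u$ and $F_v$ agree where both are
defined. It also follows that $F_u,F_v,F_w$ extend to a common functional $F_T$ on $S_4$. Assign
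the zero functional to the exterior of the disk. The difference of the functionals on the two
sides of an edge $uv$ kills all monomials except $\lambda_u^2\lambda_v^2$, so it equals
$c_{uv}\partial_u^2\partial_v^2$, where $\partial_u$ is the derivative in the direction $u$.
Summing the differences around any vertex $u$ and cancelling $\partial_u^2$ gives
\[
\sum_v\pm c_{uv}\,\partial_v^2=0 .
\]
This is a dependence among the conditions which the neighbors of $u$ impose on conics. If it is
nontrivial and involves at most five points, then it involves at least four, and they are all
collinear. Their line misses $u$. So in the graph of edges with $c_{uv}\ne0$, each vertex has
either degree at least six, or degree at least four and an angle larger than $\pi$. By
Lemma~\ref{angles} this graph is empty, and all $F_T$ vanish.
\end{proof}

For an interior edge $uv$, with triangles $T$ and $T'$ to the left and right of
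$\overrightarrow{uv}$, define the scalar $\gamma_{uv}$ by
\[
\lambda_u^T-\lambda_u^{T'}=\gamma_{uv}\ell_{uv}.
\]
Then $\gamma_{uv}=0$ iff $uv$ is flat at $v$.

\begin{defn}
A {\em weighting} is a function $\omega$ from the unoriented edges of $\Delta$ to a
$k$--vector space $V$, which vanishes on boundary edges and on edges at singular vertices, and
satisfies
\begin{align}
\omega_{uv}+\omega_{vw}+\omega_{wu}&=0 &&\mbox{for each triangle } uvw,\label{T}\\
\textstyle\sum_v\gamma_{uv}\,\omega_{uv}\otimes v&=0 \ \mbox{ in } V\otimes k^3
&&\mbox{for each vertex } u.\label{V}
\end{align}
The sum in Equation~\ref{V} is over the interior edges $uv$ at $u$.
\end{defn}

A linear map $\phi:M(2,0)_3\to V$ is the same as a family of maps $F_v:(J_v)_3\to V$ such that
$F_u=F_v$ on $\ell_{uv}^2S_1$ for each edge $uv$, where we put $F_v=0$ on all of $S_3$ for $v$
on the boundary. For an edge $uv$ of a triangle $T$, let
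\[
\epsilon_{uv}=\ell_{uv}\lambda^T_u\lambda^T_v\in\m_u^2\cap\m_v^2 .
\]
Modulo $\ell_{uv}^2$ this is independent of $T$, and $\epsilon_{vu}=-\epsilon_{uv}$.

\begin{prop}\label{cubic}
If $\phi\ne0$, there is a nonzero weighting such that
$\omega_{uv}=(F_u-F_v)(\epsilon_{uv})$ for all edges without a singular endpoint.
\end{prop}
\begin{proof}
If $v$ is singular, then $(\m_v^2)_3=(J_v)_3\oplus k\,\epsilon_{uv}$ for any neighbor $u$.
Choose one such $u$, and extend $F_v$ by $F_v(\epsilon_{uv})=F_u(\epsilon_{uv})$. Now the formula
in the statement defines $\omega$ on all edges. In a triangle $uvw$ we may take
$\epsilon_{uv}=\epsilon_{vw}=\epsilon_{wu}$, which gives Equation~\ref{T}.

Extend the $F_v$ at interior vertices arbitrarily to $S_3$. Given a cubic $f_T$ for each
triangle, sum the identities $((F_u-F_v)+(F_v-F_w)+(F_w-F_u))(f_T)=0$ over the counterclockwise
triangles $T=uvw$. This yields
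\[
\sum_{uv\ {\rm interior}}(F_u-F_v)(f_T-f_{T'})=0,
\]
where $T,T'$ lie to the left and right of $\overrightarrow{uv}$. Fix a vertex $u$ and a linear
form $g$. Take $f_T=3g\,(\lambda_u^T)^2-2g(u)(\lambda_u^T)^3$ if $u\in T$, and $f_T=0$ otherwise.
Across an edge $e\not\ni u$ the jump is divisible by $\ell_e^2$. Across $uv$, the jump is
\[
f_T-f_{T'}\equiv 6\gamma_{uv}\ell_{uv}\lambda_u\big(g-g(u)\lambda_u\big)
\equiv6\gamma_{uv}\,g(v)\,\epsilon_{uv}\pmod{\ell_{uv}^2}.
\]
Equation~\ref{V} follows. At a singular vertex $u$, all $\gamma_{uv}$ are nonzero, any three
neighbors are independent, and one $\omega_{uv}$ is zero. So all four are zero, and $\omega$ is a
weighting.

Suppose $\omega=0$. Then $F_u=F_v$ on $(\m_u^2\cap\m_v^2)_3=\ell_{uv}^2S_1+k\,\epsilon_{uv}$. In
a triangle $uvw$, inspection of monomials shows that
$(\m_w^2)_3=(\m_w^2\cap\m_u^2)_3+(\m_w^2\cap\m_v^2)_3$. So if $F_u$ and $F_v$ vanish on
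$(\m_u^2)_3$ and $(\m_v^2)_3$, then $F_w$ vanishes on $(\m_w^2)_3$. Starting from a boundary
edge and passing between adjacent triangles gives $\phi=0$.
\end{proof}

\section{Weightings and discharging}\label{sec:four}
Let $\omega$ be a nonzero weighting. For a line $\ell$, let $V_\ell$ be the span of the
$\omega_e$ with $e\subseteq\ell$. For a subspace $U\subseteq V$, put
\[
\mu(U)=\sum_\ell\dim(U\cap V_\ell).
\]

\begin{thm}\label{dense}
There is a subspace $U$ with $1\le\dim U\le3$ and $\mu(U)\ge4\dim U$. If no three vertices are
collinear, there is one with $\mu(U)\ge 6\dim U$.
\end{thm}

Call an edge {\em live} if $\omega_e\ne0$, and {\em dead} otherwise. Let $\deg(u)$ be the number
of live edges at $u$. If $uv$ is live, then $v$ is a {\em blocker} of $u$ if $uv$ is flat at $v$,
and a {\em corner} of $u$ otherwise. The {\em sides} of a corner $v$ are the two edges $vw$ in the
link of $u$. They lie on distinct lines which miss $u$, and
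$\omega_{vw}=-\omega_{uv}-\omega_{uw}$. A triangle $uvw$ is an {\em ear} at $u$ if $uv$ and $uw$
are live and its {\em base} $vw$ is dead.

Let $U_u$ be the span of the $\omega_{uv}$, where $v$ runs over the corners of $u$. Only corners
contribute to Equation~\ref{V}. So if $u$ has $c>0$ corners then $c\ge3$, and $\dim U_u\le c-3$
unless the corners are collinear, in which case $\dim U_u\le c-2$. If the relevant bound is
attained we call $u$ {\em full}. Every linear relation among the corner weights of a full vertex
is obtained by applying a linear form on $k^3$ to Equation~\ref{V}.

We use the following observation several times. Consider corners of $u$ lying on a line $L$
which misses $u$, as is automatic for three collinear corners. Each has a side off $L$, and
all the sides off $L$ lie on distinct lines. A blocker is an endpoint of at most one of these
sides, since it is collinear with its two neighbors in the link.

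\begin{lem}\label{triple}
Suppose at most three edges at $u$ have weight outside a subspace $U_0$, and one of them leads
to a corner. Then there is a subspace $U$ with $\dim U=\dim U_0+1$ and $\mu(U)\ge\mu(U_0)+7$.
\end{lem}
\begin{proof}
By Equation~\ref{V} modulo $U_0$, there are three such edges, they lead to corners on a line
$L$, and their weights are proportional modulo $U_0$. Let $U$ be spanned by $U_0$ and these
weights. The three edges and the sides of these corners off $L$ have weights in
$U\setminus U_0$, and lie on distinct lines. This gives seven lines, unless each of the three
corners has exactly one side on $L$. In that case, by parity, some side on $L$ contains only one
of the three corners, and $L$ is the seventh line.
\end{proof}

\begin{lem}\label{five}
Suppose $u$ has exactly five corners, not all collinear, and $\dim U_u=2$. Then $\mu(U_u)\ge8$
in each of the following cases:
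\begin{enumerate}
\item $u$ has no blocker.
\item $u$ has one blocker, and each line through three corners contains a live side which joins
two corners.
\end{enumerate}
\end{lem}
\begin{proof}
No four corners are collinear, for then the fifth would have weight zero. Since $u$ is full, two
corners have proportional weights iff the other three are collinear. Call a line {\em dependent}
if the corners on it have dependent weights. There are at most two collinear triples, and if
there are two, each contains the complement of the other. So there are at most two dependent
lines, and if there are any, one of them contains three corners.

Let $m(\ell)$ count $1$ for each edge on $\ell$ from $u$ to a corner, and $\frac12$ for each
corner having a side on $\ell$. Then $\sum m(\ell)=10$. Put
$\delta(\ell)=m(\ell)-\dim(U_u\cap V_\ell)$. If $\ell$ is not dependent and no side on $\ell$
ends at a blocker, then $\delta(\ell)\le0$, because distinct sides on $\ell$ contain disjoint
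sets of corners. If $\ell$ contains at most two corners, then $\delta(\ell)\le1$.

Let $\ell$ contain three corners, so $m(\ell)\le\frac32$. In case (1), if $m(\ell)=\frac32$ then
some side on $\ell$ contains just one corner, and is live. Thus $\delta(\ell)\le1$, and
$\sum\delta\le2$. In case (2) we have $\delta(\ell)\le\frac12$, and the sides ending at the
blocker lie on a single line. Thus $\sum\delta\le\frac52$, which suffices as $\mu$ is an integer.
\end{proof}

\begin{lem}\label{cross}
Let $a_0,\ldots,a_4$ be consecutive neighbors of $u$, with $u$ on the lines $a_1a_3$ and
$a_2a_4$. If the corners of $u$ are exactly $a_1,\ldots,a_4$, then
$\omega_{ua_1}=\omega_{ua_3}$ iff $a_0,a_1,a_4$ are collinear.
\end{lem}
\begin{proof}
Let $\nu_i$ be the value at $a_4$ of $\lambda_u^T$ for $T=ua_ia_{i+1}$. Then $\nu_1=\nu_2\ne0$
and $\nu_3=0$. Applying $\det(u,\cdot,a_4)$ to Equation~\ref{V} gives
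$(\nu_1-\nu_0)\omega_{ua_1}=\nu_1\omega_{ua_3}$. Finally, $\nu_0=0$ iff $a_0,a_1,a_4$ are
collinear.
\end{proof}

For the next four lemmas, assume that the first assertion of Theorem~\ref{dense} fails:
\begin{equation}\label{fail}
\mu(U)<4\dim U\quad\mbox{whenever } 1\le\dim U\le3.
\end{equation}
In particular, a nonzero vector lies in $V_\ell$ for at most three lines $\ell$. Let $A$ be the
set of vertices which have a corner. Call $u\in A$ {\em small} if $\deg(u)\le5$. The corners of $u$
divide a neighborhood of $u$ in the plane into {\em sectors}. A sector is {\em productive} if it
contains no edge to a blocker and is not an ear. The sides lying in a productive sector have
nonzero weights in $U_u$.

\begin{lem}\label{small}
A small vertex $u$ has four corners, no three of them collinear, and $\dim U_u=1$. At most one
sector is productive, and if one is, the corners lie on two lines through $u$.
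\end{lem}
\begin{proof}
Let $u$ have $c$ corners, hence at most $5-c$ blockers, and put $t=\dim U_u$.

Case 1: the corners lie on a line $L$. Let $o\ge c$ be the number of sides off $L$, and $i$ the
number of blockers off $L$. Then
\[
\mu(U_u)\ge c+o-i+\dim(U_u\cap V_L)\ge 3c-5 .
\]
By Equation~\ref{fail}, $(c,t)$ is $(4,2)$ or $(5,3)$. So $u$ is full, and any $t$ corner weights
are independent. If $c=4$, we must have $o=4$ and $i=1$. Then there are sides on $L$, their
weights are nonzero elements of $U_u$, and $\mu(U_u)\ge8$. If $c=5$, then $i=0$ and $o\le6$, so
$\dim(U_u\cap V_L)\ge1$, which forces $o=5$. The sides on $L$ then partition the five corners into
pairs and singletons. A singleton and any other part give independent weights, so
$\mu(U_u)\ge12$. Thus Case 1 does not occur.

Case 2: the corners are not collinear. Suppose $c=5$. By Lemma~\ref{five}, $t=1$. The five
edges to the corners lie on at least three lines, so all five sectors are ears. But weights change
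sign across an ear, and $p$ is odd. Hence $c=4$ and $t=1$, and no three corners are collinear
since all four weights are nonzero. The edges to the corners lie on at least two lines. One
productive sector gives a further line, and two productive sectors give at least two.
\end{proof}

Each live edge has an endpoint in $A$. Call it {\em firm} if both endpoints are in $A$, and
{\em loose} otherwise. A loose edge $uw$ with $u\in A$ is flat at $u$, and $w$ is a corner of
$u$. So the number $h(u)$ of loose edges at $u$ is at most two. If two loose edges are
consecutive, they bound an ear. An ear is {\em firm} if both of its live edges are; let $e(u)$
be the number of firm ears at $u$.

Let $\Gamma$ be the graph on $A$ formed by the firm edges and the bases of the firm ears. It has
no isolated vertex, as $\deg(u)\ge3$. With $\rho$ as in Lemma~\ref{angles}, give $u\in A$ the charge
\[
\chi(u)=\deg(u)-h(u)+e(u)+2\rho(u).
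\]
An edge is the base of at most two ears, so by Lemma~\ref{angles} the average charge is less than
$6$. A loose edge at $u$ lies inside an angle of $\Gamma$ of size at least $\pi$. Hence
\begin{equation}\label{charge}
\chi(u)\ge\deg(u)+e(u),\quad\mbox{with strict inequality if } h(u)=1 .
\end{equation}

\begin{defn}
A {\em hat} is a small vertex $u$ whose corners are consecutive neighbors $a,w,w',b$, such that
$uw$ and $uw'$ are loose and $aw$, $ww'$, $w'b$ are dead.
\end{defn}

\begin{lem}\label{hats}
If $\chi(u)<6$, then $u$ is a hat.
\end{lem}
\begin{proof}
By Equation~\ref{charge}, $u$ is small. Write $\deg(u)=4+i$. By Lemma~\ref{small}, at least $3-i$
sectors are ears. A loose edge lies in at most two of these, so Equation~\ref{charge} forces
$h(u)=2$. If the loose edges are opposite at a vertex of valence four, then $\rho(u)=2$ and
$\chi(u)\ge6$. So there are consecutive neighbors $a,w,w',b$ with $uw$ and $uw'$ loose. Then $u$
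lies on the lines $aw'$ and $wb$, and $uww'$ is an ear.

We claim that $a$ and $b$ are the other two corners. This follows from Lemma~\ref{small} if some
sector is productive, and it is clear if both sectors next to $uww'$ are ears. In the remaining
case $i=1$, one of these two sectors contains the blocker, and the sector opposite $uww'$ is a
firm ear. This gives $\chi(u)\ge6$, so the claim holds.

Suppose $aw$ is live. Then $U_u\subseteq V_\ell$ for the lines $ua$, $ub$, $aw$, hence for no
others. Since $u$ is nonsingular, the sector from $b$ to $a$ is not a single triangle. The sides
of $a$ and $b$ in it are not on the line $aw$, so both end at the blocker, which therefore lies
on the line $ab$. Lemma~\ref{cross} gives $\omega_{ua}=\omega_{uw'}=-\omega_{uw}$, so $aw$ is dead
after all. By symmetry, so is $w'b$.
\end{proof}

Let $u$ be a hat, and put $\theta=\omega_{ua}=-\omega_{ub}$. Let $a'$ and $b'$ be the neighbors
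of $u$ next to $a$ and $b$ in the sector from $b$ to $a$. By Lemma~\ref{cross}, they lie in the
open segment $ab$. We move charge to $u$ as follows.
\begin{itemize}
\item If $ua'$ is dead, $a$ pays $1$ to $u$. If $ub'$ is dead, $b$ pays $1$ to $u$.
\item If neither is dead, then $a'=b'$ is the blocker of $u$, and it pays $1$ to $u$.
\end{itemize}
Thus $u$ receives at least $6-\deg(u)$. In every case Equation~\ref{T} shows that
$\theta\in V_{ab}$, so
\begin{equation}\label{lines}
\theta\in V_\ell\quad\mbox{iff $\ell$ is one of the lines } ua,\ ub,\ ab .
\end{equation}

\begin{lem}\label{payA}
A vertex which pays a hat as its corner is not small, and has charge at least $6$ after all
such payments.
\end{lem}
\begin{proof}
Let $a$ pay $u$, so that $aua'$ is an ear at $a$. Since $ua$ is not flat at $u$, the vertex $u$ is
a corner of $a$. First note that the following configuration is impossible:
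\begin{quote}
$(*)$ the corners of $a$ are four consecutive neighbors $u,a',z,z'$, with $a$ on the lines $uz$
and $a'z'$, and $\omega_{az}=\theta$.
\end{quote}
Indeed, Lemma~\ref{cross} would put $z'$ on the line $uw=ub$. This line meets $ab$ only in $b$,
while $a$ separates $z'$ from $b$.

Suppose $a$ is small. By Lemma~\ref{small} and Equation~\ref{lines}, its corners are
$u,a',z,z'$, with $z$ opposite $u$ and $z'$ opposite $a'$. None of $a',z,z'$ is on the line $ub$,
so no sector is productive. The sector from $z'$ to $u$ contains the edge $aw$, so it is not an
ear, and must contain the blocker. The other sectors are then ears, which gives $(*)$. Hence
$\deg(a)\ge6$.

The ear $aua'$ accounts for only one payment. For if $a'$ were a hat paid through the same ear,
then $\theta\in V_\ell$ for a line $\ell$ through $a'$ which misses $a$, contrary to
Equation~\ref{lines}. So $e(a)$ covers all payments in which $aa'$ is firm.

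Suppose $aa'$ is loose, and $a$ pays a second hat $\tilde u$ through an ear with a loose edge.
That edge is $aa'$ or is consecutive to it, so has weight $\pm\theta$, and accordingly
$\tilde u$ is opposite $u$ or opposite $a'$ at $a$. In either case $\tilde u$ is not on the line
$ub$, while $\theta\in V_\ell$ for a line through $\tilde u$ which misses $a$. This again
contradicts Equation~\ref{lines}. So just one payment remains to be covered, and by
Equation~\ref{charge} we need only exclude the case $h(a)=2$, $\deg(a)=6$.

In that case $a$ has consecutive neighbors $u,a',z,z'$ with $aa'$ and $az$ loose. The vertices
$u,a',z$ are noncollinear corners, so there is a further corner, and $\omega_{az}=\theta$. If
$U_a=k\theta$, then Equation~\ref{lines} gives $(*)$. Otherwise Lemma~\ref{triple}, applied to
$U_0=k\theta$, gives a two dimensional subspace with $\mu\ge10$.
\end{proof}

\begin{lem}\label{payB}
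A vertex $y$ which pays a hat as its blocker has $\deg(y)\ge7$ and $h(y)=0$, and makes only one
such payment.
\end{lem}
\begin{proof}
Let $y$ pay $u$, and put $\eta=\omega_{uy}$. Then $\omega_{ya}=-\theta-\eta$ and
$\omega_{yb}=\theta-\eta$. By Equation~\ref{lines}, $U_0=k\theta+k\eta$ has dimension two. The
line $ab$ contributes $2$ to $\mu(U_0)$, and each of $ua$, $ub$, $uy$ contributes at least $1$.
Note that $u$ is a corner of $y$. Let $Z$ be the set of corners of $y$ other than $a,u,b$; the
line $ab$ strictly separates $Z$ from $u$.

Suppose $\deg(y)\le6$. By Lemma~\ref{triple} and Equation~\ref{fail}, $\omega_{yz}\in U_0$ for all
$z\in Z$. In each of the cases below we contradict Equation~\ref{fail}.

Case 1: $|Z|=3$. The edges $yz$ lie on distinct lines, and give $\mu(U_0)\ge8$ unless one of them
is on the line $uy$ and has weight in $k\eta$. If a side of that corner is live, it lies on a new
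line, and again $\mu(U_0)\ge8$. Otherwise the two edges next to $yz$ have nonzero weights in
$k\eta$, so they lead to the other elements of $Z$. Then $\mu(k\eta)\ge4$.

Case 2: $|Z|\le2$, and neither $a$ nor $b$ is a corner of $y$. By Equation~\ref{V}, $Z$ consists
of two points collinear with $u$, with weights in $k\eta$. Again $\mu(k\eta)\ge4$.

Case 3: $|Z|\le2$, and just one of $a,b$ is a corner, say $a$. Since $\dim U_y=2$, there are four
collinear corners, so $Z$ consists of two points of the line $ua$. The edges $yz$ give two new
lines. The three corners in $Z\cup\{a\}$ have sides off $ua$, and $y$ has at most two blockers.
So one of these sides gives a third new line, and $\mu(U_0)\ge8$.

Case 4: $|Z|\le2$, and $a,b$ are both corners. Since $\dim U_y=2$, there are five corners and $y$
is full. The weights of $ya,yu,yb$ are pairwise independent, so no collinear triple of corners
contains $Z$. Hence each such triple is on the line $ua$ or $ub$, and Lemma~\ref{five} gives
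$\mu(U_0)\ge8$.

Thus $\deg(y)\ge7$. The edge $yu$ is flat at $y$, so the only other edges which can be flat at
$y$ are $ya$ and $yb$. All three are firm, so $h(y)=0$. A second hat paid by $y$ as its blocker
would be $a$ or $b$, and all edges at that hat would be live. But $aw$ and $bw'$ are dead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dense}]
Assume Equation~\ref{fail}. By Lemmas~\ref{payA} and \ref{payB}, small vertices pay nothing, so
by Lemma~\ref{hats} they end with charge at least $6$. So does every vertex which pays nothing
or pays only as a corner. If $y$ pays as a blocker, then $h(y)=0$, so $e(y)$ covers its payments
as a corner, and it keeps at least $\deg(y)-1\ge6$. This contradicts the bound on the average
charge, and proves the first assertion.

For the second we argue as in Wernicke's theorem \cite{wer}. Suppose no three vertices are
collinear, and $\mu(U)<6\dim U$ whenever $1\le\dim U\le 2$. There are no flat edges,
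$\deg(u)\ge4$ for $u\in A$, and $\mu(U)$ is the number of live edges with weight in $U$. As above,
the average of $\deg(u)+e(u)$ over $A$ is less than $6$. If $\deg(u)=4$, then $\dim U_u=1$, so
$e(u)\ge3$.

Let $\deg(u)=5$. Not all five sectors are ears, so $\mu(U_u)\ge 6$ and $\dim U_u=2$. The five
weights are pairwise independent, so all sides are live. Thus $\mu(U_u)\ge10$, and each sector
which is not a single triangle adds one more. Suppose a corner $v$ has $\deg(v)\le6$. Three live
edges at $v$ have weights in $U_u$, so by Equation~\ref{V} they all do. If $\deg(v)\ge5$, this
gives $\mu(U_u)\ge12$. If $\deg(v)=4$, the weights at $v$ are proportional, so neither sector of $u$
next to $v$ is a single triangle, and again $\mu(U_u)\ge12$. Hence all five corners have degree at
least $7$.

Let each corner of such a vertex $u$ pay it $\frac15$. A vertex of degree $j\ge8$ keeps at least
$4j/5>6$. Suppose a vertex $v$ of degree $7$ pays at least six neighbors. The two edges next to
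the edge to a recipient are live, so two recipients span a triangle with $v$. The edge between
them is dead, so $e(v)\ge1$, and $v$ keeps at least $8-\frac75$. Every vertex now has at least
$6$, a contradiction.
\end{proof}

\section{Frobenius}\label{sec:five}
Fix $n$ with $p\le n\le2p$, and put
\[
s=2p-n,\qquad M=M(n,p-1),\qquad B=M(2,1).
\]
Raising a syzygy $\sum a_e\ell_e^2=0$ to the $p^{th}$ power gives
$\sum(a_e^p\ell_e^s)\ell_e^n=0$. So there is an additive map
\[
\Phi:B\longrightarrow M,\qquad \Phi(a[e])=a^p\ell_e^s[e],
\]
which multiplies degrees by $p$ and satisfies $\Phi(ab)=a^p\Phi(b)$.

Let $e=uv$ be an edge of a triangle $T=uvw$, with $u$ interior and nonsingular. Since
$J_u=\m_u^2$ for $n=2$, we may write $\ell_e\lambda_v=\sum_{f\ni u}c_f\ell_f^2$ with $c_f\in k$.
Taking $p^{th}$ powers and multiplying by $\ell_e^{p-s}$ gives a syzygy on the $\ell_f^n$ with
coefficients in $\m_u^p$. Hence in $M$,
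\begin{equation}\label{key}
\lambda_v^p\,[e]=\ell_e^{p-s}\,\Phi\Big(\sum_{f\ni u}c_f[f]\Big).
\end{equation}

\begin{lem}\label{span}
$M_{5p-2}$ is spanned by $S_{2p-2}\Phi(B_3)$.
\end{lem}
\begin{proof}
Let $N\subseteq M$ be the submodule generated by $\Phi(B_2)$. Every monomial of degree $3p-2$ is
divisible by the $p^{th}$ power of a variable, so it suffices to show that $M_{5p-2}\subseteq N$.
Let $e=uv$ have interior endpoints. We may assume $u$ is nonsingular. A monomial $g$ of degree
$5p-2-n$ in $\lambda_u,\lambda_v,\ell_e$ is divisible by $\ell_e^s$, $\lambda_v^p$ or
$\lambda_u^{2p}$. In the first case $g[e]\in N$ by definition, and in the second by
Equation~\ref{key}. In the third, $\lambda_u$ is a scalar multiple of $\ell_{vw}$, and the Koszul
syzygy at $v$ gives $\ell_{vw}^{2p}[e]=\ell_e^n\,\Phi([vw])$.
\end{proof}

Let $V$ be the space $S_{p-1}$, with $c\in k$ acting as multiplication by $c^p$. Since $k$ is
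perfect, $V$ and $S_{p-1}$ have the same subspaces, with the same dimensions.

\begin{thm}\label{divide}
If $M_{5p-2}\ne0$, there is a nonzero weighting with values in $V$ such that $\ell_e^s$ divides
$\omega_e$ for every edge $e$.
\end{thm}
\begin{proof}
Let $\psi\ne0$ be a functional on $M_{5p-2}$. Put $I=\langle x_0^p,x_1^p,x_2^p\rangle$, which is
independent of the choice of coordinates. The coefficient $\tau$ of $(x_0x_1x_2)^{p-1}$ gives a
perfect pairing between $(S/I)_{2p-2}$ and $(S/I)_{p-1}=S_{p-1}$. For $b\in B_3$, the functional
$g\mapsto\psi(g\Phi(b))$ on $S_{2p-2}$ kills $I$, because $B_4=0$ by Proposition~\ref{quartic}. So
there is a unique $\phi(b)\in S_{p-1}$ with
\[
\psi(g\,\Phi(b))=\tau(g\,\phi(b))\quad\mbox{for all } g\in S_{2p-2}.
\]
The map $\phi:B_3\to V$ is linear, and it is nonzero by Lemma~\ref{span}.

We claim that $\phi$ factors through $M(2,0)_3$. The kernel of $B_3\to M(2,0)_3$ is spanned by the
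elements $x_0\sigma$, where $\sigma=\sum c_e[e]$ comes from a syzygy with constant coefficients
at an interior vertex $v$. Now $S_{2p-2}\subseteq\langle x_0^p\rangle+\m_v^{p-1}$. The first ideal
kills $\Phi(x_0\sigma)$ since $B_4=0$, and the second kills $\Phi(\sigma)$ by the definition of
$M$. This proves the claim.

Let $\omega$ be the nonzero weighting given by Proposition~\ref{cubic}, and let $e=uv$ be an edge
without a singular endpoint, oriented so that $\ell_e=\ell_{uv}$. If $u$ is interior, multiplying
Equation~\ref{key} by $\lambda_u^p$ gives
\[
(\lambda_u\lambda_v)^p[e]=\ell_e^{p-s}\Phi(b_u),
\quad\mbox{where } b_u\in B_3 \mbox{ and } \phi(b_u)=F_u(\epsilon_{uv}).
\]
If $u$ is on the boundary, this holds with $b_u=0$. The same applies at $v$, so
$\ell_e^{p-s}\Phi(b_u-b_v)=0$. Since $\omega_e=\phi(b_u-b_v)$, duality in $S/I$ shows that
$\ell_e^{p-s}\omega_e\in I$. Take $\ell_e$ as a coordinate. As $\omega_e$ has degree less than
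$p$, each of its monomials is divisible by $\ell_e^s$.
\end{proof}

The last ingredient is the generalized Wronskian, as in \cite{roth}.

\begin{lem}\label{wronski}
Let $s\ge2$, and let $U\subseteq S_{p-1}$ have dimension $t\le3$. For any finite set of pairwise
nonproportional linear forms $\ell$,
\[
(s-2)\sum_\ell\dim\big(U\cap\langle\ell^s\rangle\big)\le t(p-1).
\]
\end{lem}
\begin{proof}
Let $f=(f_1,\ldots,f_t)$ be a basis of $U$, and $K$ the fraction field of $S$. Let
$W_i\subseteq K^t$ be the $K$--span of the partial derivatives of $f$ of order at most $i$. If
$W_i=W_{i+1}$, then $W_i$ is stable under differentiation, so its reduced echelon basis has
entries in $K^p$. The monomials of degree $p-1$ are independent over $K^p$, hence so are the
$f_j$, and therefore $W_i=K^t$. It follows that $W_{t-1}=K^t$. So some $t$ derivatives of $f$ of
order at most two have nonzero determinant. This determinant has degree at most $t(p-1)$, and
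changes by a scalar when the basis is changed. Extending a basis of $U\cap\langle\ell^s\rangle$
shows that it is divisible by $\ell^{(s-2)\dim(U\cap\langle\ell^s\rangle)}$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Put $n=r+1$, so that $\kappa(s-2)\ge p$. Suppose $M_{5p-2}\ne0$, and take the weighting of
Theorem~\ref{divide}. Then $V_\ell\subseteq\langle\ell^s\rangle$ for every line $\ell$. Applying
Lemma~\ref{wronski} to the subspace of Theorem~\ref{dense} yields $\kappa(s-2)\le p-1$, a
contradiction. So $M_{5p-2}=0$, and the result follows from Proposition~\ref{lift} and
Equation~\ref{dim}.
\end{proof}

\begin{proof}[Proof of Theorems 1 and 2]
Baker, Harman and Pintz \cite{bhp} show that $[\xi-\xi^{0.525},\xi]$ contains a prime for all
large $\xi$. Take $\xi=\frac{\kappa}{2\kappa-1}(r+3)+r^{0.525}$. For large $r$ we have $\xi\le r$,
and the resulting prime $p$ is good. It satisfies $p\le r+1\le(2-\frac1\kappa)p-2$, and for
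large $r$,
\[
5p-2\le\frac{5\kappa}{2\kappa-1}\,r+6r^{0.525}.
\]
Now apply Theorem~3.
\end{proof}

Together with \cite{ssy}, Theorem~1 places the supremum of $c(\Delta)$ between $11/5$ and $20/7$.
Any increase in the constant $4$ of Theorem~\ref{dense} lowers the upper bound, although this
method cannot go below $5/2$.

\begin{que}
What is the supremum of $c(\Delta)$? Can $r_0$ in Theorem~1 be chosen independently of $\Delta$?
\end{que}

\end{document}
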